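\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem \ref{aa}}
\newtheorem*{thmb}{Theorem \ref{bb}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\sym}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathrm R}
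\newcommand{\cusp}{\mathsf S}
\newcommand{\ct}{\mathit{ct}}
\newcommand{\rt}{\mathit{rt}}

\title[The bielliptic cycle and the Gorenstein conjecture]{The bielliptic cycle disproves the Gorenstein conjecture for $\MM_{2,20}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Petersen and Tommasi that the tautological ring of $\MM_{2,n}$ is not always Gorenstein. A nonzero class in the kernel of the pairing is obtained from the product of the bielliptic cycle on $\MM_{2,20}$ with a boundary divisor. We also prove the sharp form of the theorem, due to Petersen: non-tautological even cohomology first appears for $n=20$, and then only in degree $22$. We use no Eisenstein cohomology, automorphic representations or point counts.
\end{abstract}

\maketitle

\section{Introduction}

The tautological ring $R^\bullet(\MM_{g,n})$, whose study goes back to Mumford \cite{mumford}, is the subring of the rational Chow ring spanned by pushforwards of monomials in $\psi$- and $\kappa$-classes along gluing maps. Its image in cohomology is written $RH^\bullet(\MM_{g,n})$. A class on an open substack is called tautological if it is the restriction of a tautological class.

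Faber \cite{faber} conjectured that the tautological ring of $\M_g$ is Gorenstein. The same was proposed for $\MM_{g,n}$, see \cite{questions}, where it means that the intersection pairing is perfect on tautological classes. This was disproved by Petersen and Tommasi \cite{pt}. They considered the least $N$ for which $\MM_{2,N}$ carries a non-tautological class of even degree, and proved that $N\in\{8,12,16,20\}$ and that such classes exist only in degree $N+2$. As the dual degree is $N+4$, the pairing is not perfect. Petersen \cite{compacttype} then simplified the deduction and showed that $N=20$. These results are the starting point of Canning's counterexamples in higher genus \cite{canning} and of the new relation on $\MM_{2,14}$ found in \cite{newrelation}. The conjecture also fails in compact type \cite{compacttype,cls} and for $\M_{25}$ \cite{pixton}.

Both proofs for $\MM_{2,n}$ depend on Harder's calculation of the Eisenstein cohomology of local systems on $\A_2$. In \cite{pt} it is combined with Euler characteristic computations and with counts of curves over finite fields. In \cite{compacttype} it enters through the full determination of the cohomology of these local systems \cite{localsystems}, which also needs the classification of the discrete automorphic spectrum of $\mathrm{PGSp}_4$. The equality $N=20$ requires in addition a nonvanishing theorem for a Gysin map.

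In this paper we replace this input by two geometric observations. The first concerns the cycle $Z\subset\MM_{2,20}$ of bielliptic curves introduced by Graber and Pandharipande \cite{gp}. The Jacobian of a bielliptic curve splits up to isogeny, so $\lambda_1[Z]$ vanishes in compact type. It follows that $\delta_1[Z]$ is tautological. Removing its evidently tautological terms leaves a class which is orthogonal to the tautological ring but not to $[Z]$. This takes about a page and already disproves the conjecture.

The second observation is needed only for the value of $N$. The deformation parameters of a cusp have weights $4$ and $6$. As a result, the relevant cohomology classes extend across cuspidal curves as long as $n/2<4+6$, and are then controlled by the affine space of binary sextics.

The proof is new to our knowledge, but several of its ingredients are borrowed. The reduction to local systems in Section \ref{leray} follows \cite{genusone,pt}, and the use of the Faltings--Chai Hodge numbers extends the treatment of $\V_{20,0}$ in \cite{pt}. Canning \cite{canning} detected classes in the kernel of the pairing by means of bielliptic cycles, taking the genus two theorem as given. The vanishing of $\lambda$-classes on loci of split abelian varieties is exploited in \cite{cop}. The action of the symmetric group on odd K\"unneth components is studied in \cite{fp}. The dictionary between covariants of sextics and modular forms with poles along the product locus is developed in \cite{cfg}. We assume no result of \cite{pt,compacttype,localsystems}.

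\subsection{Conventions}
We work with stacks over $\CC$. Cohomology has rational coefficients, extended to $\CC$ when we speak of Hodge types. We use the standard formalism of mixed Hodge theory, including its compatibility with Leray and Gysin sequences \cite{saito}. The ring $RH^\bullet$ is graded by cohomological degree. The superscripts $\ct$ and $\rt$ indicate curves of compact type and curves with rational tails.

\section{The main theorems and the plan of the proof}\label{outline}

Let $D$ be a union of boundary divisors of $\MM_{2,n}$, and let $\widetilde D$ be the disjoint union of the domains of their gluing maps. By \cite[3.2.17]{hodge2} and \cite[8.2.8]{hodge3}, the sequence
\begin{equation}\label{fund}\tag{$\partial$}
H^{k-2}(\widetilde D)(-1)\to H^k(\MM_{2,n})\to W_kH^k(\MM_{2,n}\setminus D)\to0
\end{equation}
is exact. To control the first term we use the known results in genus zero and one \cite{keel,genusone,semiclassical}.

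\begin{thm}[Keel, Petersen, Getzler]\label{low}
The cohomology of $\MM_{0,n}$ and the even cohomology of $\MM_{1,n}$ are tautological for all $n$. If $n\leq10$, then $\MM_{1,n}$ has no odd cohomology. The odd cohomology $\cusp$ of $\MM_{1,11}$ has as complex basis a holomorphic $11$-form $\omega$ and its conjugate, and $\sym_{11}$ acts on it by the sign character.
\end{thm}

Each unordered partition $\{A,A^c\}$ of $\{1,\ldots,20\}$ gives a gluing map
\[\iota_A\colon\MM_{1,|A|+1}\times\MM_{1,|A^c|+1}\to\MM_{2,20}.\]
By Theorem \ref{low}, the even cohomology of the domain is tautological, apart from a K\"unneth summand $\cusp\otimes\cusp$ in degree $22$ when $|A|=10$. Let $P$ be the direct sum of these summands. As in \cite{pt}, its elements are called \emph{PC classes}, for products of cusp forms. There are $\sym_{20}$-equivariant maps
\[\iota_\ast\colon P\to H^{24}(\MM_{2,20}),\qquad\rho\colon H^{22}(\MM_{2,20})\to P,\]
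where $\rho$ is pullback followed by K\"unneth projection. We give $P$ the orthogonal sum of the intersection forms. The projection formula then reads
\begin{equation}\label{adjoint}
\langle\iota_\ast x,\xi\rangle=\langle x,\rho\xi\rangle.
\end{equation}
The pullback of a tautological class along a gluing map has tautological K\"unneth components \cite[Proposition 1]{gp}. These have even degree, so
\begin{equation}\label{kills}
\rho\big(RH^{22}(\MM_{2,20})\big)=0.
\end{equation}

Let $Z\subset\MM_{2,20}$ be the closure of the locus of smooth pointed curves admitting an involution which has a quotient of genus one and exchanges the markings $i$ and $i+10$ for $1\leq i\leq10$. It is irreducible of dimension $2+10$, so $[Z]\in H^{22}(\MM_{2,20})$. Put
\[z=\rho[Z],\qquad\gamma=\iota_\ast z.\]
Section \ref{bielliptic} proves the following, independently of the later sections.

\begin{thma}
The class $\gamma$ is tautological. It is orthogonal to $RH^{22}(\MM_{2,20})$, but not to $[Z]$.
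\end{thma}

\begin{cor}
For $n\geq20$, neither $RH^\bullet(\MM_{2,n})$ nor $R^\bullet(\MM_{2,n})$ is Gorenstein.
\end{cor}

\begin{proof}
Pullback along $\MM_{2,n}\to\MM_{2,20}$ is injective, so $\gamma$ pulls back to a nonzero tautological class. By the projection formula this class is orthogonal to all tautological classes. Any lift of it to $R^\bullet(\MM_{2,n})$ has the same properties.
\end{proof}

Sections \ref{localsystems}--\ref{pc} locate the non-tautological classes.

\begin{thmb}
Let $n\leq20$ and let $k$ be even. If $(n,k)\neq(20,22)$, then $H^k(\MM_{2,n})$ is tautological. In the remaining case, the classes pushed forward from the boundary are tautological.
\end{thmb}

\begin{cor}
We have $N=20$, and $\MM_{2,N}$ has non-tautological even cohomology exactly in degree $N+2$. The same holds with $W_kH^k(\M_{2,n}^\rt)$ in place of $H^k(\MM_{2,n})$. Every class of even degree pushed forward from the boundary of $\MM_{2,20}$ is tautological.
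\end{cor}

\begin{proof}
The class $[Z]$ is not tautological by Theorem \ref{aa}, so the first and last claims follow from Theorem \ref{bb}. For $n\leq20$ and $k$ even, \eqref{fund} now shows that $H^k(\MM_{2,n})\to W_kH^k(\M_{2,n}^\rt)$ is onto with tautological kernel. This gives the second claim.
\end{proof}

\section{The bielliptic cycle}\label{bielliptic}

Let $A_0=\{1,\ldots,10\}$. We identify the two factors in the domain of $\iota_{A_0}$ by matching $i$ with $i+10$. The first lemma is due to Graber and Pandharipande \cite{gp}; we include the proof.

\begin{lem}\label{nonzero}
The class $z$ is nonzero.
\end{lem}

\begin{proof}
Every curve in $Z$ has an automorphism exchanging the markings $i$ and $i+10$ for all $i$. So the preimage of $Z$ in $\M_{1,11}\times\M_{1,11}$ is contained in the diagonal. It is the whole diagonal, since a union of two copies of a curve can be smoothed together with the involution exchanging them: near the node, take $xy=t$ and $(x,y)\mapsto(y,x)$.

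The diagonal has the expected codimension $11$. Hence $\iota_{A_0}^\ast[Z]$ is a positive multiple of the diagonal plus a cycle supported on the boundary. The class $\omega\otimes\overline\omega$ has nonzero integral over the diagonal. It vanishes on each boundary divisor, because $\omega$ is a holomorphic form of top degree. Thus it pairs nontrivially with $\iota_{A_0}^\ast[Z]$.
\end{proof}

\begin{lem}\label{definite}
The form on $P$ is negative definite on real classes of type $(11,11)$.
\end{lem}

\begin{proof}
Such a class in $\cusp\otimes\cusp$ can be written $c\,\omega\otimes\overline\omega+\overline c\,\overline\omega\otimes\omega$. Its self-intersection is $2|c|^2(\int\omega\wedge\overline\omega)^2$, and the integral is nonzero and purely imaginary.
\end{proof}

Let $\Delta_0,\Delta_1\subset\MM_2$ be the divisors of curves with a nonseparating and a separating node. We write $\delta_0,\delta_1$ for their classes and for the pullbacks of these to $\MM_{2,20}$. In particular $\delta_1=\sum\iota_{A\ast}1$, summed over all unordered partitions.

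\begin{prop}\label{key}
The class $\delta_1[Z]$ is tautological.
\end{prop}

\begin{proof}
Choose a smooth variety $Z'$ with a proper, generically finite map onto $Z\cap\M_{2,20}^\ct$. The involution is determined by the markings at the generic point of $Z'$. It extends over $Z'$, since isomorphism schemes of stable pointed curves are finite. The Jacobian over $Z'$ is an abelian scheme, and the involution splits it, up to isogeny, into two families of elliptic curves. The Hodge line bundle of a family of elliptic curves is torsion, as the discriminant trivializes its twelfth power. So $\lambda_1$ vanishes on $Z'$, and $\lambda_1[Z]$ vanishes on $\M_{2,20}^\ct$.

Mumford's relation $10\lambda_1=\delta_0+2\delta_1$ on $\MM_2$ \cite{mumford} now shows that $\delta_1[Z]$ vanishes on $\M_{2,20}^\ct$. By \eqref{fund} it is pushed forward from $H^{22}(\MM_{1,22})$, which is tautological.
\end{proof}

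\begin{thm}\label{aa}
The class $\gamma$ is tautological. It is orthogonal to $RH^{22}(\MM_{2,20})$, but not to $[Z]$.
\end{thm}

\begin{proof}
In the sum $\delta_1[Z]=\sum\iota_{A\ast}\iota_A^\ast[Z]$, the PC components contribute $\gamma$ and all other K\"unneth components are tautological. So $\gamma$ is tautological by Proposition \ref{key}. It is orthogonal to $RH^{22}$ by \eqref{adjoint} and \eqref{kills}. Finally $\langle\gamma,[Z]\rangle=\langle z,z\rangle<0$ by the two lemmas.
\end{proof}

\begin{rem}
In particular $\iota_\ast$ is not zero on $P$, although this vanishing is asserted in Section 5 of the October 2012 preprint version of \cite{pt}. The theorem stated there says only that the image is tautological, and is recovered in Section \ref{pc}.
\end{rem}

\section{Pure cohomology of local systems}\label{localsystems}

For $a\geq b\geq0$, let $\V_{a,b}$ be the local system on $\A_2\cong\M_2^\ct$ attached to the irreducible representation of $\Sp_4$ of highest weight $(a,b)$. It is a variation of Hodge structure of weight $a+b$. This section studies the pure Hodge structures
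\[I_{a,b}=W_{a+b+2}H^2(\M_2,\V_{a,b}).\]

\subsection{Hodge types}
Let $\E$ be the Hodge bundle on $\MM_2$, and put $\E_{j,m}=\Sym^j\E\otimes(\det\E)^m$. Recall that $\MM_2$ is a toroidal compactification of $\A_2$, with boundary $\Delta_0$. Removing an acyclic part from the logarithmic de Rham complex of $\V_{a,b}$ leaves the BGG complex. We quote its properties from \cite[VI.5.4--5.5]{faltingschai}; the genus two case is written out in \cite[\S9]{vdg}.

\begin{thm}[Faltings--Chai]\label{bgg}
There is a complex of vector bundles and differential operators on $\MM_2$, in degrees $0$ to $3$,
\[K=\big[\E_{a-b,-a}\to\E_{a+b+2,-a}\to\E_{a+b+2,1-b}\to\E_{a-b,b+3}\big],\]
whose analytification resolves $\V_{a,b}\otimes\CC$ over $\A_2$. Restriction identifies $\HH^\bullet(\MM_2,K)$ with $H^\bullet(\A_2,\V_{a,b}\otimes\CC)$. The graded piece $\mathrm{gr}^p_F$ of the Hodge filtration vanishes unless $p$ is $0$, $b+1$, $a+2$ or $a+b+3$. For these values, $F^p$ is the image of the hypercohomology of $K^{\geq0}$, $K^{\geq1}$, $K^{\geq2}$ and $K^{\geq3}$, respectively.
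\end{thm}

The complement of $\M_2$ in $\A_2$ is a smooth divisor. In the Gysin sequence
\[H^2(\A_2,\V_{a,b})\to H^2(\M_2,\V_{a,b})\to H^1(\A_2\setminus\M_2,\V_{a,b})(-1),\]
the last term has weights at least $a+b+3$. So $I_{a,b}$ is a quotient of the pure Hodge structure $W_{a+b+2}H^2(\A_2,\V_{a,b})$.

\begin{cor}\label{types}
If the Hodge type $(p,q)$ occurs in $I_{a,b}$, then either $a=b$ and $p=q=a+1$, or $b=0$ and $\{p,q\}=\{0,a+2\}$.
\end{cor}

\begin{proof}
By Hodge symmetry, both $p$ and $q$ lie in $\{0,b+1,a+2,a+b+3\}$. Their sum is $a+b+2$, which leaves only the stated possibilities.
\end{proof}

\subsection{Binary sextics}
Put $U=\MM_2\setminus\Delta_1$. Let $B$ be the space of binary sextics, viewed as the representation $\Sym^6\otimes\det^{-2}$ of $\GL_2$. The sextics divisible by the cube of a linear form make up an irreducible closed subset $\Theta$ of codimension two; let $B^\circ$ be its complement. Sending $f$ to the curve $y^2=f(x)$ gives an isomorphism $[B^\circ/\GL_2]\cong U$, under which $\E$ corresponds to the standard representation \cite[\S3]{larson}. In particular, sections of $\E_{j,m}$ over $U$ are covariants of order $j$ and degree $m+j/2$.

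\begin{lem}\label{cusp}
If $m>-10$, then the restriction $H^1(\MM_2,\E_{j,m})\to H^1(U,\E_{j,m})$ is zero.
\end{lem}

\begin{proof}
We first reduce to a neighbourhood of a general cuspidal curve. Let $X$ be the affine variety of tuples $(s,u,v,g)$, where $s,u,v\in\CC$ and $g$ is a cubic polynomial with distinct roots which is coprime to $x^3+ux+v$. The formula $f(x+s)=(x^3+ux+v)g(x)$ defines a map $X\to B$, which is \'etale because the two factors are coprime. The preimage of $\Theta$ is $\{u=v=0\}$. Let $X^\circ$ be its complement.

We claim that $H^1(U,\E_{j,m})$ injects into $H^1(X^\circ,\E_{j,m})$. Since $\GL_2$ is reductive and $\E$ is trivial on $B^\circ$, it is enough to show that $H^1(B^\circ,\OO)$ injects into $H^1(X^\circ,\OO)$. By flat base change, a class in the kernel vanishes on $B^\circ\cap B'$ for some open $B'\subset B$ containing the generic point of $\Theta$. By Mayer--Vietoris it extends to $B^\circ\cup B'$. The complement of this set in the affine space $B$ has codimension at least three, so $H^1(B^\circ\cup B',\OO)=0$. This proves the claim.

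Next we perform stable reduction. Consider the affine variety
\[Y=\{(t,s,u,v,g):(s,t^4u,t^6v,g)\in X\},\]
and put $Y^\circ=Y\setminus\{u=v=0\}$. Let $\mathbf G_m$ act so that the functions $t,u,v$ have weights $-1,4,6$, fixing $s$ and $g$. The family
\[y^2=(x^3+t^4ux+t^6v)\,g(x)\]
over $Y^\circ$ is stable except for a cusp at $t=x=y=0$. Blow up $(t,x,y)$ with weights $(1,2,3)$. In the coordinates $x=t^2x_1$, $y=t^3y_1$, this replaces the cusp by the elliptic tail $y_1^2=(x_1^3+ux_1+v)g(0)$, which is at worst nodal. We obtain an equivariant family of stable curves, and so a map $[Y^\circ/\mathbf G_m]\to\MM_2$.

The forms $x\,dx/y=tx_1\,dx_1/y_1$ and $t\,dx/y=dx_1/y_1$ are a basis of $\E$ over $Y^\circ$. Indeed, at $t=0$ the first is nonzero exactly on the normalized cuspidal curve, and the second exactly on the tail. Their weights are $0$ and $-1$. Hence $\E_{j,m}$ has a basis over $Y^\circ$ with weights at most $-m<10$.

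On the other hand, $H^1(Y^\circ,\OO)=R_{uv}/(R_u+R_v)$, where $R=\OO(Y)$. This module is a union of iterated extensions of the modules $u^{-i}v^{-l}R/(u,v)$ with $i,l\geq1$. The ring $R/(u,v)$ is a polynomial ring in $t$ over a ring of weight zero. So all weights of $H^1(Y^\circ,\OO)$ are at most $-4-6=-10$.

It follows that $H^1(Y^\circ,\E_{j,m})$ has only negative weights. A class pulled back from $\MM_2$ has weight zero, so it vanishes on $Y^\circ$. Setting $t=1$, we see that it vanishes on $X^\circ$, and therefore on $U$.
\end{proof}

\subsection{Vanishing below weight twenty}

\begin{prop}\label{vanishing}
If $a+b<20$, then no Hodge type $(p,p)$ occurs in $I_{a,b}$.
\end{prop}

\begin{proof}
By Corollary \ref{types} we may assume $a=b\leq9$. Let $\xi\in W_{2a+2}H^2(\A_2,\V_{a,a})$ have type $(a+1,a+1)$. We must show that $\xi$ vanishes on $\M_2$. Lift it to $\widetilde\xi\in\HH^2(\MM_2,K^{\geq1})$, and let $\xi_1$ be the image of $\widetilde\xi$ in $H^1(\MM_2,K^1)$. Since $K^1=\E_{2a+2,-a}$, Lemma \ref{cusp} gives $\xi_1|_U=0$.

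Suppose that $a$ is even. The class $\widetilde\xi|_U$ comes from $\HH^2(U,K^{\geq2})$, a subspace of $H^0(U,\E_{2a+2,1-a})$. The latter is the space of covariants of degree $2$ and order $2a+2$. It is zero, because $2a+2\equiv2\pmod4$ and
\[\Sym^2(\Sym^6)=\Sym^{12}\oplus\Sym^8\oplus\Sym^4\oplus\Sym^0\]
as representations of $\SL_2$. So $\widetilde\xi|_U=0$, and $\xi$ vanishes on $\M_2$.

Suppose that $a$ is odd. We claim that $K^1(r\Delta_1)|_{\Delta_1}$ has no nonzero sections for $r\geq1$. On the double cover $\MM_{1,1}\times\MM_{1,1}$ of $\Delta_1$, the bundle $\E$ is the sum of the two Hodge line bundles $L_1$ and $L_2$, and the normal bundle is $(L_1\otimes L_2)^{-1}$. Thus $K^1(r\Delta_1)$ pulls back to a sum of bundles $L_1^i\otimes L_2^l$ with $i+l=2-2r$. A nonzero section requires $i,l\geq0$, hence $r=1$ and $i=l=0$. In terms of local generators $e_1,e_2$ of $L_1,L_2$, it is a constant multiple of
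\[(e_1e_2)^{a+1}\otimes(e_1\wedge e_2)^{-a}\otimes(e_1\otimes e_2)^{-1}.\]
Exchanging the factors multiplies this by $(-1)^a=-1$, so it does not descend to $\Delta_1$. This proves the claim. Consequently $H^1(\MM_2,K^1)$ injects into $\varinjlim_rH^1(\MM_2,K^1(r\Delta_1))=H^1(U,K^1)$, and $\xi_1=0$. Then $\xi\in F^{a+2}$, and its Hodge type forces $\xi=0$.
\end{proof}

\section{The fibered powers of the universal curve}\label{leray}

Let $\pi\colon\C^n\to\M_2$ be the $n$th fibered power of the universal curve. It carries the relative canonical classes $K_i$ and the diagonal classes $D_{ij}$, whose restrictions to the open substack $\M_{2,n}$ are $\psi_i$ and $0$. We write $[\mu]$ for the irreducible representation of $\sym_n$ attached to a partition $\mu$, and put
\[J_n=\bigoplus_{a+b=n}I_{a,b}\otimes[2^b1^{a-b}].\]

\begin{lem}\label{interior}
Suppose that $I_{a,b}=0$ whenever $a+b<n$, and let $k$ be even. Then $W_kH^k(\C^n)$ is spanned by polynomials in the $K_i$ and $D_{ij}$, together with, if $k=n+2$, a Hodge substructure which is $\sym_n$-equivariantly isomorphic to $J_n$.
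\end{lem}

\begin{proof}
The group $H^p(\M_2,\R^q\pi_\ast\Q)$ vanishes for odd $q$, because the hyperelliptic involution acts by $-1$. It vanishes for $p>3$, because the coarse space of $\M_2$ is an affine threefold. The Leray spectral sequence therefore gives an exact sequence
\[0\to H^2(\M_2,\R^{k-2}\pi_\ast\Q)\to H^k(\C^n)\to H^0(\M_2,\R^k\pi_\ast\Q).\]
The last term consists of the $\Sp_4$-invariants in the cohomology of a fiber. By the first fundamental theorem of invariant theory, these are generated by the point classes $K_i/2$ and the symplectic forms $D_{ij}-(K_i+K_j)/2$.

It remains to find the weight $k$ part of the first term. By K\"unneth, $\R^q\pi_\ast\Q$ is a sum of Tate twists of $\V_{1,0}^{\otimes r}$ with $r\leq n$, and $r=n$ occurs just once, for $q=n$. By Weyl's construction \cite[\S17.3]{fh}, $\V_{1,0}^{\otimes r}$ is the sum of $\bigoplus_{a+b=r}\V_{a,b}\otimes[a,b]$ and of Tate twists of local systems $\V_{a,b}$ with $a+b<r$. By hypothesis only the terms with $a+b=n$ contribute. The Koszul sign rule replaces $[a,b]$ by its conjugate $[2^b1^{a-b}]$, and we obtain $J_n$.
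\end{proof}

Write $Q_n^k=H^k(\MM_{2,n})/RH^k(\MM_{2,n})$.

\begin{prop}\label{induction}
Let $n\leq20$ and let $k$ be even.
\begin{enumerate}[\normalfont(i)]
\item The classes in $H^k(\MM_{2,n})$ pushed forward from the boundary are tautological, unless $(n,k)=(20,24)$. In that case they lie in $RH^{24}+\iota_\ast P$.
\item If $k\neq n+2$, then $Q_n^k$ is spanned by classes from the boundary. If $k=n+2$, then it is a quotient of $J_n$ as a Hodge structure with $\sym_n$-action.
\item If $n<20$, then $J_n=0$ and $Q_n^k=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n\geq0$. The boundary divisors are the images of $\MM_{1,n+2}$, of the spaces $\MM_{1,s+1}\times\MM_{1,n-s+1}$, and of the spaces $\MM_{0,s+1}\times\MM_{2,n-s+1}$ with $s\geq2$. So (i) follows from Theorem \ref{low} and from (iii) for fewer points.

Lemma \ref{interior} applies, again by (iii) for fewer points. The restriction $W_kH^k(\C^n)\to W_kH^k(\M_{2,n})$ is onto, as for any open immersion of smooth stacks. Thus (ii) follows from \eqref{fund} and (i).

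For (iii), it is now enough to show that $J_n=0$. If $n$ is odd, this follows from the action of the hyperelliptic involution. If $n<20$ is even, then $H^{n+4}(\MM_{2,n})$ is tautological by (i) and (ii). Its Poincar\'e dual $H^{n+2}(\MM_{2,n})$ therefore has only Hodge types $(p,p)$, and so does the quotient $W_{n+2}H^{n+2}(\M_{2,n}^\rt)$. Pullback along the proper birational map $\M_{2,n}^\rt\to\C^n$ embeds $J_n$ in this quotient. Proposition \ref{vanishing} gives $J_n=0$.
\end{proof}

\section{Pushforward of PC classes}\label{pc}

Only the group $H^{24}(\MM_{2,20})$ is left. We treat it by determining the image of $\rho$. Let $P_0\subset P$ be the span of the $\sym_{20}$-translates of $z$.

\begin{lem}\label{image}
The image of $\rho$ is $P_0$.
\end{lem}

\begin{proof}
The image contains $P_0$. By \eqref{kills}, Proposition \ref{induction}(ii) and Corollary \ref{types}, it is a quotient of
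\[J_{20}=\big(I_{20,0}\otimes[1^{20}]\big)\oplus\big(I_{10,10}\otimes[2^{10}]\big),\]
where $I_{20,0}$ has only the Hodge types $(22,0)$ and $(0,22)$.

Let $T\subset\sym_{20}$ be generated by the ten transpositions $(i,i+10)$, and let $\tau$ be their product. Then $\tau$ acts on the summand $\cusp\otimes\cusp$ of $P$ indexed by $A_0$ as $x\otimes y\mapsto-y\otimes x$. Its invariants there form the line $\wedge^2\cusp$, which has type $(11,11)$.

A class in the image of $I_{20,0}\otimes[1^{20}]$ is fixed by the even permutation $\tau$. Comparing Hodge types, we see that its $A_0$-component vanishes. Since $\sym_{20}$ acts on the class by signs and permutes the summands of $P$ transitively, the class is zero.

The representation $[2^{10}]$ has a nonzero $T$-fixed vector by Young's rule, and is generated by it. So it suffices to show that $z$ spans $P^T$. Let $x\in P^T$. If $i$ and $i+10$ lie on the same side of a partition, then their transposition acts by $-1$ on the corresponding summand, and that component of $x$ vanishes. The other partitions form a single $T$-orbit. Hence $x$ is determined by its $A_0$-component, which lies in $\wedge^2\cusp$, and $\dim P^T\leq1$. Finally, $z$ is nonzero, and it is $T$-invariant because $Z$ is.
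\end{proof}

\begin{thm}\label{bb}
Let $n\leq20$ and let $k$ be even. If $(n,k)\neq(20,22)$, then $H^k(\MM_{2,n})$ is tautological. In the remaining case, the classes pushed forward from the boundary are tautological.
\end{thm}

\begin{proof}
By Proposition \ref{induction}, we need only show that $\iota_\ast P$ is tautological. Lemma \ref{definite} gives $P=P_0\oplus P_0^\perp$. By \eqref{adjoint} and Lemma \ref{image}, the space $\iota_\ast(P_0^\perp)$ is orthogonal to all of $H^{22}(\MM_{2,20})$, so it is zero. The space $\iota_\ast P_0$ is spanned by the translates of $\gamma$, which are tautological by Theorem \ref{aa}.
\end{proof}

\end{document}
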